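\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\MM}{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[A short proof of an error estimate]{A short proof of the error estimate for $\delta$-solutions of nonhomogeneous uniformly elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turanova's algebraic error estimate between viscosity solutions and $\delta$-viscosity solutions of uniformly elliptic equations $F(D^2u,x)=f(x)$ with Lipschitz dependence on $x$. The main observation is that the functions $|Du-q|^2$ are viscosity subsolutions of a Pucci inequality. This gives second-order expansions for $u$ itself, so no coefficients have to be frozen or perturbed. The rate of convergence for monotone finite difference schemes comes from the same estimate.
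\end{abstract}
\maketitle

\section{Introduction}
We give a new proof that $\delta$-viscosity solutions lie within a power of $\delta$ of the viscosity solution of
\begin{equation}\label{eqn}
\left\{\begin{array}{ll}
F(D^2u,x)=f(x)&\quad\text{in }U\subset\rr^n,\\
u=g&\quad\text{on }\partial U.
\end{array}\right.
\end{equation}
The result is due to Turanova \cite{T}, and we keep the hypotheses of that paper. Let $\Sn$ be the space of symmetric $n\times n$ matrices with the operator norm. There are constants $0<\lambda\le\Lambda$ and $\kappa>0$ such that, for $x,y\in U$ and $X,Y\in\Sn$ with $Y\ge0$,
\begin{enumerate}
\item[(F1)] $\lambda\|Y\|\le F(X+Y,x)-F(X,x)\le\Lambda\|Y\|$, and
\item[(F2)] $|F(X,x)-F(X,y)|\le\kappa|x-y|(\|X\|+1)$.
\end{enumerate}
No convexity is required, so uniformly elliptic Isaacs equations with Lipschitz coefficients are included. The remaining hypotheses are:
\begin{enumerate}
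\item[(U1)] $U$ is open and bounded, with regular boundary (see Remark \ref{rem hyp});
\item[(G1)] $f\in C^{0,1}(U)$;
\item[(G2)] $g\in C^{1,\gamma}(\partial U)$, where $0<\gamma\le1$.
\end{enumerate}

A $\delta$-viscosity solution, or $\delta$-solution, is tested only against paraboloids that stay on one side of it throughout a ball of radius $\delta$; see Definition \ref{def delta}. Here is the theorem in brief. Its one-sided form, with the dependence of the constants, is Theorem \ref{main}.

\begin{thm}[{\cite[Theorem 1.1]{T}}]\label{intro main}
Assume (U1), (F1), (F2), (G1), (G2), and let $u$ solve \eqref{eqn}. Let $\{v_\delta\}_{\delta>0}$ be a bounded family in $C^{0,\eta}(U)$, $0<\eta\le1$, where $v_\delta$ is a $\delta$-solution with $v_\delta=u$ on $\partial U$. Then there are $\bar c,\bar\alpha>0$ such that, for all small $\delta$,
\[
\sup_U|u-v_\delta|\le\bar c\,\delta^{\bar\alpha}.
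\]
\end{thm}

Caffarelli and Souganidis \cite{CS1,CS2} introduced $\delta$-solutions and proved this when $F$ does not depend on $x$. In that case the derivatives $u_{x_i}$ satisfy Pucci inequalities. Lin's estimate \cite{Lin}, applied to them, shows that $u$ has second-order expansions with cubic error off a small set. The Alexandrov--Bakelman--Pucci (ABP) estimate then finds a point where such an expansion can be used to test $v_\delta$. The expansions were developed further by Armstrong, Silvestre and Smart \cite{ASS} and by Guti\'errez and Huang \cite{GH}, again for $F$ independent of $x$.

When $F$ depends on $x$, the equation for $u_{x_i}$ contains an uncontrolled term of size $\|D^2u\|$. For this reason \cite{T} does without expansions of $u$. It compares $u$ with the solution of a perturbed equation, compares that function with the solution of an equation with frozen coefficients on a small ball, and applies the regularity theorem of \cite{CS1} to a sup-convolution of the latter.

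We show that $u$ does have these expansions (Proposition \ref{expansions}). We apply Lin's estimate to $|Du-q|^2$, for finitely many vectors $q$, rather than to $u_{x_i}$. The square produces a term $\|D^2u\|^2$ of good sign, which absorbs the uncontrolled one. One application of the ABP estimate on the whole domain then proves the theorem. No auxiliary equation is solved and $u$ is never regularized. We quote four standard results, each of which also underlies the proof in \cite{T}.

Several of the ideas are borrowed. Intersecting a contact set with the set where $u$ has good expansions is the strategy of \cite{CS1,CS2}, also followed in \cite{T}; a related quantitative doubling of variables appears in Armstrong and Smart \cite{AS}. The subsolution property of the squared gradient of a smooth solution goes back to Bernstein. Ladyzhenskaya and Ural'tseva used the combinations $|Du|^2\pm cu_{x_i}$ in their H\"older estimate for the gradient; see \cite[Chapter 13]{GT}. Doubling variables as a substitute for Bernstein's computation is the idea of Barles \cite{Barles}, and absorbing the $x$-dependence by ellipticity is that of Ishii and Lions \cite{IL}. We are not aware of an earlier proof of Proposition \ref{expansions} under (F1) and (F2).

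\begin{rem}\label{rem hyp}
The word ``regular'' is not defined in \cite{T}, and we take it to mean $C^2$. Theorem \ref{intro main} uses it only through the global estimate of Proposition \ref{global}, on which \cite{T} relies as well. We do not pursue the variant with H\"older coefficients mentioned in \cite[Remark 1.2]{T}. After subtracting $F(0,x)$ from both sides of the equation, we may and do assume that $F(0,x)\equiv0$ in \eqref{eqn}.
\end{rem}

Our key estimate applies directly to functions defined on a mesh. It therefore also gives the second result of \cite{T}, stated precisely in Theorem \ref{main h}.

\begin{thm}[{\cite[Theorem 1.4]{T}}]\label{intro h}
Assume (U1), (F1), (F2), (G1) and $g\in C^{1,\gamma}(U)$, and let $u$ solve \eqref{eqn}. Let $v_h$ be the solution, with boundary values $g$, of a monotone finite difference scheme on $U_h=U\cap h\zz^n$ that is consistent with an error estimate. Then there are $\bar c,\bar\alpha>0$ such that $\sup_{U_h}|u-v_h|\le\bar c\,h^{\bar\alpha}$ for all small $h$.
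\end{thm}

Barles and Souganidis \cite{BS} proved that monotone schemes converge, and Kuo and Trudinger \cite{KT} constructed such schemes and established H\"older estimates for them. Krylov \cite{K1,K2} later found another route to algebraic rates, for particular schemes for Isaacs equations. His results allow lower-order terms and H\"older coefficients. They rest on the $C^{1,1}$ solvability of truncated equations, a rate for the truncation error, and Lin's estimate for increments of the truncated solutions. For finite elements, see Salgado and Zhang \cite{SZ}.

Section \ref{sec prelim} contains the definitions, the quoted results and an outline. Section \ref{sec lemma} proves a lemma on matrices, Section \ref{sec exp} the expansions, and Section \ref{sec key} the key estimate. Theorem \ref{intro main} is deduced in Section \ref{sec main}. Sections \ref{sec schemes} and \ref{sec h} treat finite differences.

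\section{Preliminaries and outline}\label{sec prelim}

\subsection{Notation}
We write $B_r(x)$ for the open ball, $B_r=B_r(0)$, $d(x)$ for the distance from $x$ to $\partial U$, and
\[
U^r=\{x\in U:\ d(x)>r\}.
\]
After a translation, $U\subset B_R$ with $R=\diam U$. A constant is \emph{universal} if it depends only on $n$, $\lambda$, $\Lambda$. The \emph{data} are $n$, $\lambda$, $\Lambda$, $\kappa$, $\gamma$, $\|f\|_{C^{0,1}(U)}$, $\|g\|_{C^{1,\gamma}(\partial U)}$, $R$ and the regularity of $\partial U$. The letters $C$ and $c$ stand for positive constants that depend only on the data and may vary between occurrences.

Let $\MM(Y)=\Lambda\tr Y^+-\frac{\lambda}{n}\tr Y^-$ be Pucci's maximal operator. By (F1),
\begin{equation}\label{pucci}
F(X+Y,x)\le F(X,x)+\MM(Y)\quad\text{for all }X,Y\in\Sn.
\end{equation}

\subsection{Notions of solution}
Differential equations and inequalities are understood in the viscosity sense \cite{CIL}. A \emph{paraboloid} is a polynomial of degree at most two.

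\begin{defn}\label{def delta}
Let $S\subset\overline U$ be compact and nonempty. A function $v\in C(S)$ is a \emph{$\delta$-supersolution on $S$} of $F(D^2v,x)=f(x)$ if
\[
F(D^2P,y)\le f(y)
\]
whenever $y\in S\cap U^\delta$ and $P$ is a paraboloid with $P(y)=v(y)$ and $P\le v$ on $S\cap B_\delta(y)$. Reversing both inequalities defines a \emph{$\delta$-subsolution}. A \emph{$\delta$-solution} has both properties. If $S$ is not mentioned, then $S=\overline U$.
\end{defn}

For $S=\overline U$ this is the notion used in \cite{T}, except that we do not test at points with $d(y)=\delta$, which can only enlarge the class. (The definition is printed there with $0$ in place of $f(y)$.)

\subsection{Known results}
The first result is contained in the global $C^{1,\alpha}$ estimate of Winter \cite[Theorem 3.1, Proposition 4.1]{W}.

\begin{prop}[Global estimate]\label{global}
Assume (U1), (F1), (F2), (G1), (G2), and let $u$ solve \eqref{eqn}. Then $u\in C^1(U)$, and $u$ is Lipschitz on $\overline U$ with a constant $L\ge1$ that depends only on the data.
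\end{prop}

In Sections \ref{sec exp} and \ref{sec key} we normalize as follows. Extend $u$ to an $L$-Lipschitz function on $\rr^n$. Then replace $u$ by $u/L$, $F$ by $(F(LX,x)-f(x))/L$, and $\kappa$ by $\kappa+\|f\|_{C^{0,1}(U)}$. This preserves (F1) and (F2), and gives
\begin{equation}\label{normal}
F(D^2u,x)=0\text{ in }U,\qquad |F(0,x)|\le\kappa,\qquad u\in C^1(U),\qquad u\text{ is $1$-Lipschitz on }\rr^n.
\end{equation}

The second result is the theorem on sums \cite[Theorem 3.2]{CIL}, applied to $u$ and $u+\psi$.

\begin{prop}[Theorem on sums]\label{sums}
Let $F$ be continuous, let $u\in C(U)$ solve $F(D^2u,x)=0$, and let $s>0$ and $\psi\in C^2$. At any local maximum point $(x,y)\in U\times U$ of $u(x)-u(y)-\frac{1}{2s}|x-y|^2-\psi(y)$, there are $X,Y\in\Sn$ such that
\[
F(X,x)\ge0\ge F(Y-D^2\psi(y),y)
\]
and
\begin{equation}\label{matrix}
X\xi\cdot\xi-Y\zeta\cdot\zeta\le\frac3s|\xi-\zeta|^2\quad\text{for all }\xi,\zeta\in\rr^n.
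\end{equation}
\end{prop}

The last two results concern Pucci's operator only. The first of them is \cite[Theorem 3.2]{CC}.

\begin{prop}[ABP estimate]\label{ABP}
Let $w\in C(\rr^n)$ be nonnegative, vanish outside $B_R$, and satisfy $\MM(D^2w)\ge-K_0$ in $B_R$, where $K_0>0$. Let $\Gamma$ be the concave envelope of $w$ in $B_{2R}$. Then, with $C$ universal,
\[
\max w\le CRK_0\,\big|\{w=\Gamma\}\cap B_R\big|^{1/n}.
\]
\end{prop}

The other is Lin's estimate \cite{Lin}, in the one-sided form of \cite[Lemma 7.8]{CC} and \cite[Proposition 3.1]{ASS}. The latter is stated with zero right-hand side, a case to which one reduces by adding $K_0|x|^2/(2\lambda)$ to $W$.

\begin{prop}[$W^{2,\sigma}$ estimate]\label{lin}
There are universal $C,\sigma>0$ with the following property. Let $W\in C(B_2)$ satisfy $|W|\le K_0$ and $\MM(D^2W)\ge-K_0$ in $B_2$, and let $t>0$. Then for every $x\in B_1$ outside a set of measure at most $Ct^{-\sigma}$, there is $b\in\rr^n$ such that
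\[
W(x+z)\le W(x)+b\cdot z+K_0t|z|^2\quad\text{for }|z|<1.
\]
\end{prop}

\subsection{Outline of the proof of the main results}
Suppose for a moment that $F$ and $u$ in \eqref{normal} are smooth, and let $\mathcal L$ be the linearized operator. Differentiating the equation gives $|\mathcal Lu_{x_i}|\le\kappa(1+\|D^2u\|)$. Hence $W_q=\frac12|Du-q|^2$ satisfies
\[
\mathcal LW_q\ge\lambda\|D^2u\|^2-C(1+\|D^2u\|)\ge-C
\]
for bounded $q$. Lemma \ref{bernstein} proves the corresponding Pucci inequality without smoothness. By Proposition \ref{lin}, each $W_q$ is touched from above by paraboloids at most points. If the vectors $q$ surround the range of $Du$, these one-sided bounds control $Du$ from all sides, and $u$ has an expansion with cubic error.

Next we subtract from $u$ an inf-convolution of a strict $\delta$-supersolution, with parameter $\ep$ equal to a small power of $\delta$. Unless the difference is nearly maximal close to $\partial U$, it meets its concave envelope on a set of measure at least $c\ep^{2n}$. At some point of this set $u$ has a good expansion, and that expansion yields a test paraboloid that violates Definition \ref{def delta}.

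\section{An elementary lemma}\label{sec lemma}
The dependence of $F$ on $x$ is handled entirely by the next lemma. It says that moving the base point can be offset by a linear change of variables close to the identity, however large the Hessian is. It takes the place of \cite[Lemma III.1]{IL}.

\begin{lem}\label{stretch}
Assume (F1) and (F2). Let $X\in\Sn$, and let $x,y\in U$ satisfy $\tau:=\kappa|x-y|/\lambda\le1$. Then there is $T\in\Sn$ with
\[
\|T-I\|\le\tau\quad\text{and}\quad F(TXT,y)\ge F(X,x)-\kappa|x-y|.
\]
\end{lem}

\begin{proof}
Choose a unit vector $e$ with $Xe=\mu e$ and $|\mu|=\|X\|$. Set $T=I+\tau\sgn(\mu)\,e\otimes e$. Then
\[
TXT=X+(2\tau|\mu|+\tau^2\mu)\,e\otimes e\ge X+\tau\|X\|\,e\otimes e.
\]
By (F1) and then (F2), $F(TXT,y)\ge F(X,y)+\kappa|x-y|\,\|X\|\ge F(X,x)-\kappa|x-y|$.
\end{proof}

\section{Second-order expansions for the nonhomogeneous equation}\label{sec exp}
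This section extends \cite[Theorem A]{CS1} to nonlinearities that depend on $x$.

\begin{prop}\label{expansions}
Assume (F1), (F2) and \eqref{normal}. Let $0<r\le1$ and $t>0$. There is a set $E$ with $|E|\le Ct^{-\sigma}$ such that, for each $x\in U^{2r}\setminus E$, some $X\in\Sn$ satisfies $F(X,x)=0$ and
\begin{equation}\label{cubic}
\Big|u(x+z)-u(x)-Du(x)\cdot z-\tfrac12Xz\cdot z\Big|\le Ctr^{-2}|z|^3\quad\text{for }|z|<r.
\end{equation}
\end{prop}

We first justify the computation from the outline.

\begin{lem}\label{bernstein}
Assume (F1), (F2) and \eqref{normal}. For every $q\in[-2,2]^n$, the function $W_q=\frac12|Du-q|^2$ satisfies $\MM(D^2W_q)\ge-C$ in $U$.
\end{lem}

\begin{proof}
The function $\tilde u(x)=u(x)-q\cdot x$ is $C$-Lipschitz and solves the same equation as $u$, and $W_q=\frac12|D\tilde u|^2$. Let $\phi\in C^2$, and suppose that $W_q-\phi$ has a strict maximum over a closed ball $\overline B\subset U$ at its center $x_0$. For small $s>0$, let $(x_s,y_s)$ maximize
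\[
\Phi_s(x,y)=\tilde u(x)-\tilde u(y)-\frac{|x-y|^2}{2s}-s\phi(y)
\]
over $\overline B\times\overline B$. Comparison with $(y_s,y_s)$ gives $|x_s-y_s|\le Cs$. We have $p\cdot z-\frac{1}{2s}|z|^2\le\frac s2|p|^2$, with equality at $z=sp$. Since $D\tilde u$ is uniformly continuous on $\overline B$, it follows that
\[
s(W_q-\phi)(x_0)+o(s)=\Phi_s\big(x_0+sD\tilde u(x_0),x_0\big)\le\Phi_s(x_s,y_s)\le s(W_q-\phi)(y_s)+o(s).
\]
So $y_s\to x_0$ as $s\to0$, and $(x_s,y_s)$ is an interior maximum for small $s$.

Take $X,Y$ from Proposition \ref{sums}, with $\psi=s\phi$, and take $T$ from Lemma \ref{stretch}, applied to $X$, $x_s$, $y_s$. Then $\|T-I\|\le Cs$, so \eqref{matrix} with $\xi=T\zeta$ gives $TXT\le Y+CsI$. Therefore
\[
0\le F(X,x_s)\le F(TXT,y_s)+Cs\le F(Y,y_s)+Cs\le s\MM(D^2\phi(y_s))+Cs.
\]
The last step uses \eqref{pucci} and $F(Y-sD^2\phi(y_s),y_s)\le0$. Dividing by $s$ and letting $s\to0$ gives $\MM(D^2\phi(x_0))\ge-C$.
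\end{proof}

\begin{proof}[Proof of Proposition \ref{expansions}]
Cover $U^{2r}$ by at most $Cr^{-n}$ balls $B_r(x_j)$ with $x_j\in U^{2r}$. By Lemma \ref{bernstein}, Proposition \ref{lin} applies with $K_0=C$ to $W_q(x_j+r\,\cdot\,)$, for each $j$ and each vertex $q$ of the cube $[-2,2]^n$. In the original variables each exceptional set has measure at most $Cr^nt^{-\sigma}$. Their union $E$ thus has measure at most $Ct^{-\sigma}$.

Fix $x\in U^{2r}\setminus E$ and write $a=Du(x)$. For each vertex $q$ there is $b_q\in\rr^n$ such that, for $|z|<r$,
\[
(a-q)\cdot\big(Du(x+z)-a\big)\le W_q(x+z)-W_q(x)\le b_q\cdot z+Ctr^{-2}|z|^2.
\]
The first inequality is the convexity of $\frac12|\cdot-q|^2$. Since $|a|\le1$, each of the vectors $\pm e_i$ is a convex combination of the vectors $a-q$. Taking the same combinations of these inequalities, we find $b_i^\pm\in\rr^n$ with
\[
\pm\big(u_{x_i}(x+z)-a_i\big)\le b_i^\pm\cdot z+Ctr^{-2}|z|^2\quad\text{for }|z|<r.
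\]
Adding the two and letting $z\to0$ shows that $b_i^-=-b_i^+$. So the matrix $Z$ with rows $b_i^+$ satisfies
\[
|Du(x+z)-a-Zz|\le Ctr^{-2}|z|^2.
\]
Integration along the segment from $x$ to $x+z$ gives \eqref{cubic}, with $X$ the symmetric part of $Z$. Finally, for every $\mu>0$, paraboloids with Hessians $X+\mu I$ and $X-\mu I$ touch $u$ locally at $x$ from above and from below. Hence $F(X,x)=0$.
\end{proof}

\section{The key estimate between solutions and $\delta$-solutions}\label{sec key}
We now show that the difference of a solution and a $\delta$-supersolution comes close to its maximum near $\partial U$. No modulus of continuity of the $\delta$-supersolution enters. With $\sigma$ from Proposition \ref{lin}, define the universal exponent
\[
\theta=\frac{\sigma}{3(n+\sigma)}.
\]

\begin{prop}\label{key}
Assume (U1), (F1), (F2), (G1), (G2), and let $u$ solve \eqref{eqn}. There is $\bar\delta\in(0,1)$, depending only on the data, such that the following holds for $0<\delta\le\bar\delta$ and $\ep=\delta^\theta$. If $v$ is a $\delta$-supersolution on $S$ of $F(D^2v,x)=f(x)+\ep$, then there is $y\in S$ with
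\[
d(y)\le4\ep\quad\text{and}\quad\max_S(u-v)\le(u-v)(y)+C\ep.
\]
\end{prop}

\begin{proof}
We normalize as in \eqref{normal}, dividing $v$ by $L$ as well. Let $\bar v(x)=v(x)-\frac12A\ep|x|^2$, where $A>0$ will be chosen at the end in terms of the data. The constants below do not depend on $A$. By (F1), $\bar v$ is a $\delta$-supersolution on $S$ of
\begin{equation}\label{strict}
F(D^2\bar v,x)=(1-\lambda A)\ep.
\end{equation}
Let $m=\max_S(u-\bar v)$. Since $|v-\bar v|\le AR^2\ep$, it is enough to find $y\in S$ with $d(y)\le4\ep$ and $(u-\bar v)(y)\ge m-4\ep$. Suppose that there is no such point.

\textbf{Step one.} We double variables. Define the continuous function
\[
w(x)=\max_{y\in S}\Big\{u(x)-\bar v(y)-\frac{|x-y|^2}{\ep}\Big\}-m+2\ep,\qquad x\in\rr^n.
\]
Then $\sup w\ge2\ep$. Suppose that $w(x)>0$, and let $y$ be a maximizer for $x$. As $u$ is $1$-Lipschitz,
\[
0<\big[(u-\bar v)(y)-m\big]+|x-y|-\frac{|x-y|^2}{\ep}+2\ep.
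\]
The bracket is nonpositive, so $|x-y|<2\ep$. The bracket then exceeds $-4\ep$, so $d(y)>4\ep$ by our supposition. Thus
\begin{equation}\label{where}
w(x)>0\quad\Longrightarrow\quad|x-y|<2\ep,\quad y\in U^{4\ep},\quad x\in U^{2\ep}.
\end{equation}
In particular, $w^+$ vanishes outside $B_R$.

\textbf{Step two.} We find a contact point at which $u$ has a good expansion. Let $\phi\in C^2$ touch $w^+$ from above at $x$. If $w^+(x)=0$, then $D^2\phi(x)\ge0$. If $w(x)>0$ and $y$ is a maximizer for $x$, then $u-\phi-|\cdot-y|^2/\ep$ has a local maximum at $x\in U$, and so
\[
0\le F\big(D^2\phi(x)+\tfrac2\ep I,x\big)\le\MM(D^2\phi(x))+\frac{2\Lambda}{\ep}+\kappa.
\]
Hence $\MM(D^2w^+)\ge-C/\ep$. Let $\Gamma$ be the concave envelope of $w^+$ in $B_{2R}$. Proposition \ref{ABP} and $\sup w\ge2\ep$ give
\[
\big|\{w^+=\Gamma\}\cap B_R\big|\ge c\ep^{2n}.
\]
Apply Proposition \ref{expansions} with $r=\ep$ and $t=\ep^{-3n/\sigma}$. Then $|E|\le C\ep^{3n}$, and $t\delta=\ep^3$ by the choice of $\theta$. If $\bar\delta$ is small, we can therefore fix $x\in B_R\setminus E$ with $w^+(x)=\Gamma(x)$.

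The function $\Gamma$ is concave, nonnegative and not identically zero, so it is positive in $B_{2R}$. Thus $w(x)>0$, and there is an affine function $l$ with $l\ge w$ in $B_{2R}$ and $l(x)=w(x)$. Fix a maximizer $y$ for $x$. By \eqref{where}, $x\in U^{2\ep}\setminus E$, so \eqref{cubic} holds at $x$ for some $X$ with $F(X,x)=0$.

\textbf{Step three.} We test $\bar v$ at $y$. Take $\bar\delta$ so small that also $2\kappa\ep\le\lambda$ and $2\delta\le\ep$. Lemma \ref{stretch} gives $T\in\Sn$ with
\[
\|T-I\|\le2\kappa\ep/\lambda\le1\quad\text{and}\quad F(TXT,y)\ge-2\kappa\ep.
\]
Let $|z|<\delta$ and $y+z\in S$. Then $|Tz|\le2|z|<\ep$. Using $y+z$ in the definition of $w(x+Tz)$, we obtain
\[
\bar v(y+z)\ge u(x+Tz)-\frac{|x-y+(T-I)z|^2}{\ep}-l(x+Tz)-m+2\ep,
\]
with equality at $z=0$. Expand $u(x+Tz)$ by \eqref{cubic}. The error is at most $Ct\ep^{-2}\delta|z|^2=C\ep|z|^2$. The penalty is an affine function of $z$ plus $|(T-I)z|^2/\ep$, and this last term is also at most $C\ep|z|^2$. So there is $p\in\rr^n$ such that, for all such $z$,
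\[
\bar v(y+z)\ge\bar v(y)+p\cdot z+\tfrac12(TXT-C\ep I)z\cdot z.
\]
Since $y\in S\cap U^\delta$, the right-hand side is an admissible test paraboloid for \eqref{strict}. Therefore
\[
(1-\lambda A)\ep\ge F(TXT-C\ep I,y)\ge-C_1\ep,
\]
where $C_1$ depends only on the data. Choosing $A=(C_1+2)/\lambda$ gives a contradiction.
\end{proof}

\section{Proof of Theorem \ref{intro main}}\label{sec main}
The full statement below is \cite[Theorem 7.1]{T}, with $\bar\alpha=\theta\eta$ and $\bar c=C(1+M)$.

\begin{thm}\label{main}
Assume (U1), (F1), (F2), (G1), (G2), and let $u$ solve \eqref{eqn}. There are $\bar\delta,C>0$, depending only on the data, with the following property. Let $0<\delta\le\bar\delta$ and $0<\eta\le1$. If $v_\delta$ is a $\delta$-supersolution of $F(D^2v,x)=f(x)$ with $\|v_\delta\|_{C^{0,\eta}(U)}\le M$ and $u\le v_\delta$ on $\partial U$, then
\[
\sup_U(u-v_\delta)\le C(1+M)\,\delta^{\theta\eta}.
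\]
If instead $v_\delta$ is a $\delta$-subsolution with $\|v_\delta\|_{C^{0,\eta}(U)}\le M$ and $u\ge v_\delta$ on $\partial U$, then $\sup_U(v_\delta-u)$ obeys the same bound.
\end{thm}

\begin{proof}
Apply Proposition \ref{key} to $v_\delta$ with $S=\overline U$. Let $y$ be the point it provides, and choose $y_0\in\partial U$ with $|y-y_0|\le4\ep$. Since $u(y_0)\le v_\delta(y_0)$,
\[
\sup_U(u-v_\delta)\le(u-v_\delta)(y)+C\ep\le4L\ep+M(4\ep)^\eta+C\ep\le C(1+M)\,\delta^{\theta\eta}.
\]
For a $\delta$-subsolution, apply this to $-u$ and $-v_\delta$, with $-F(-X,x)$, $-f$ and $-g$ in place of $F$, $f$ and $g$. These satisfy the same hypotheses.
\end{proof}

\section{Approximation schemes}\label{sec schemes}
We use the setting of \cite[Section 8]{T}. Fix $N>1$. The mesh $U_h=U\cap h\zz^n$ has interior part $U_h^i=\{x\in U_h:\ d(x)>Nh\}$ and boundary part $U_h^b=U_h\setminus U_h^i$. For $x\in U_h^i$, the quantity $F_h[v](x)$ is a function of $x$, of $v(x)$, and of the second differences
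\[
\frac{v(x+z)-2v(x)+v(x-z)}{|z|^2},\qquad z\in h\zz^n,\quad0<|z|<Nh.
\]
We require the scheme to be \emph{monotone} and \emph{consistent with an error estimate}:
\begin{enumerate}
\item[($F_h$1)] $F_h$ is nondecreasing in each second difference;
\item[($F_h$2)] there is $K>0$ such that, for $\phi\in C^3(U)$ and $x\in U_h^i$,
\[
\big|F_h[\phi](x)-F(D^2\phi(x),x)+f(x)\big|\le K\big(1+\|D^3\phi\|_{L^\infty(U)}\big)h.
\]
\end{enumerate}
Condition ($F_h$1) is the only part of the monotonicity assumption of \cite[Section 8]{T} that we need. The discrete problem is
\begin{equation}\label{eqn h}
F_h[v_h]=0\text{ in }U_h^i,\qquad v_h=g\text{ on }U_h^b.
\end{equation}

Let $v_h$ solve \eqref{eqn h} and let $\phi\in C^3(U)$. Suppose that $x\in U_h^i$ minimizes $v_h-\phi$ over $U_h\cap B_{Nh}(x)$. Add a constant to $\phi$ so that $\phi(x)=v_h(x)$. Then ($F_h$1) gives $F_h[\phi](x)\le F_h[v_h](x)=0$, and ($F_h$2) gives
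\begin{equation}\label{test h}
F(D^2\phi(x),x)\le f(x)+K\big(1+\|D^3\phi\|_{L^\infty(U)}\big)h.
\end{equation}
In particular, $v_h$ is a $\delta$-supersolution on $U_h$ of $F(D^2v,x)=f(x)+Kh$, with $\delta=Nh$.

\section{Proof of Theorem \ref{intro h}}\label{sec h}
We prove \cite[Theorem 9.1]{T} with a universal exponent. The classical exterior-ball barrier replaces the discrete H\"older estimate of \cite{KT}. In this section constants may also depend on $K$, $N$ and $\|g\|_{C^{1,\gamma}(U)}$.

\begin{thm}\label{main h}
Assume (U1), (F1), (F2), (G1), ($F_h$1), ($F_h$2) and $g\in C^{1,\gamma}(U)$. Let $u$ solve \eqref{eqn} and let $v_h$ solve \eqref{eqn h}. There are $\bar h,C>0$ such that
\[
\sup_{U_h}|u-v_h|\le Ch^{\theta/2}\quad\text{for }0<h\le\bar h.
\]
\end{thm}

\begin{proof}
Let $\delta=Nh$ and $\ep=\delta^\theta$. For small $h$ we have $Kh\le\ep$, so Proposition \ref{key} applies with $S=U_h$. It gives $y\in U_h$ and $y_0\in\partial U$ with $|y-y_0|\le4\ep$ and
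\begin{equation}\label{reduce h}
\max_{U_h}(u-v_h)\le u(y)-v_h(y)+C\ep\le g(y_0)-v_h(y)+C\ep.
\end{equation}

Let $\nu$ be the outer unit normal at $y_0$. By (U1), there is $\rho>0$, depending only on the data, such that $B_{2\rho}(y_0+2\rho\nu)$ does not meet $U$. With $x_*=y_0+\rho\nu$, this says that $|x-x_*|^2\ge\rho^2+\frac12|x-y_0|^2$ in $U$. Set $k=\Lambda/\lambda$ and $\beta(x)=\rho^{-k}-|x-x_*|^{-k}$. In $U$ we have
\[
c|x-y_0|^2\le\beta(x)\le C|x-y_0|,\qquad|D^3\beta|\le C,
\]
and $-D^2\beta=k|x-x_*|^{-k-2}\big((k+2)\,e\otimes e-I\big)$, where $e=(x-x_*)/|x-x_*|$.

Let $A=\ep^{-1/2}$. By (F1) and $F(0,x)\equiv0$, we have $F(-AD^2\beta(x),x)\ge cA$. For small $h$ this exceeds $f(x)+K(1+CA)h$, so \eqref{test h} fails for $\phi=-A\beta$ at every point of $U_h^i$. Hence $v_h+A\beta$ attains its minimum over $U_h$ at some $x\in U_h^b$, and
\[
v_h(y)+A\beta(y)\ge g(x)+A\beta(x)\ge g(y_0)-C|x-y_0|+cA|x-y_0|^2\ge g(y_0)-\frac CA.
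\]
Since $\beta(y)\le C\ep$, we get $g(y_0)-v_h(y)\le C\ep^{1/2}$. By \eqref{reduce h}, $u-v_h\le Ch^{\theta/2}$ on $U_h$. The bound for $v_h-u$ follows by the change of signs used in Section \ref{sec main}, with the scheme $-F_h[-\,\cdot\,]$.
\end{proof}

\end{document}
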